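\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\PP}{\mathcal P}
\newcommand{\av}{\operatorname{av}}
\newcommand{\EE}{\mathbf E}
\newcommand{\ii}{\mathbf i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{The computational threshold for graph homomorphisms\\
with multiplicities in regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the threshold for approximating the partition function of graph
homomorphisms with prescribed multiplicities, for regular graphs of large degree
$\Delta$ and edge weights $1+c_{ij}/\Delta$. For every real matrix $(c_{ij})$, the
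threshold is given by one explicit entropy inequality. Below it, the partition
function has no complex zeros nearby and can be approximated deterministically in
quasi-polynomial time, whatever the number of colors. Above it, approximation is
NP-hard. In particular, for these graphs the constant $\gamma=0.1$ in the condition
$|a_{ij}-1|\le\gamma/\Delta$ of Barvinok and Sober\'on can be replaced by any
$\gamma<1$, for complex matrices, and by no $\gamma>1$ unless NP has quasi-polynomial
algorithms.
\end{abstract}

\section{Introduction and main results}

\sub{(1.1) The partition function}
Let $G=(V,E)$ be a simple graph with $n$ vertices and largest degree $\Delta$. Let
$m=(\mu_1,\dots,\mu_k)$ be positive integers with sum $n$, and let $A=(a_{ij})$ be a
$k\times k$ complex symmetric matrix. We study
\[
\PP_{G,m}(A)=\sum_{\substack{\phi:\,V\to\{1,\dots,k\}\\ |\phi^{-1}(i)|=\mu_i
\text{ for all } i}}\ \prod_{\{u,v\}\in E}a_{\phi(u)\phi(v)}.
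\]
For small $k$ this is the partition function of a spin system in the canonical
ensemble. For $k=n$ it is a weighted count of the spanning copies of $G$ in a weighted
complete graph.

Barvinok and Sober\'on \cite{BS16} proved that if $|a_{ij}-1|\le\gamma/\Delta$ with
$\gamma=0.1$, then $\PP_{G,m}(A)$ is non-zero and can be approximated in
quasi-polynomial time. They asked for the best value of $\gamma$. Behind this lies a
broader question: for a given interaction and given multiplicities, where does
approximation become hard? We answer both questions for regular graphs of large degree.

\sub{(1.2) The threshold}
We write $A=J+C/\Delta$, where $J$ is the matrix of ones. For a positive probability
vector $p\in\mathbb R^k$, let $D(x)=\sum_i x_i\ln(x_i/p_i)$ and define
\[
\rho_1(C,p)=\sup_{x,y}\frac{\Re\,(x-p)^TC(y-p)}{D(x)+D(y)},\qquad
\rho_2(C,p)=\max_{u,v}|u^TCv|.
\]
The supremum is over probability vectors $x,y$, not both equal to $p$. The maximum is
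over $u,v\in\mathbb C^k$ with zero coordinate sums, $\sum_i|u_i|^2/p_i\le1$ and
$\sum_i|v_i|^2/p_i\le1$. Put
\[
\rho(C,p)=\max\{\rho_1(C,p),\ \rho_2(C,p)\}.
\]
Letting $x,y\to p$, we see that $\rho=\rho_1$ when $C$ is real. Pinsker's inequality
$\|x-p\|_1^2\le2D(x)$ gives the last of the following properties:
\begin{equation}
\rho(C+C',p)\le\rho(C,p)+\rho(C',p),\quad \rho(tC,p)=t\rho(C,p)\ \ (t\ge0),\quad
\rho(C,p)\le\max_{i,j}|c_{ij}|. \tag{1.2.1}
\end{equation}
Our main results say that the threshold is $\rho=1$.

\begin{stmt}{(1.3) Theorem}
For every $0<\delta<1$ there is $\Delta_0$ with the following property. Let $G$ be
$\Delta$-regular with $\Delta\ge\Delta_0$, let $k$ and $m$ be arbitrary, and let $C$ be
a complex symmetric matrix such that
\[
\max_{i,j}|c_{ij}|\le1/\delta\quad\text{and}\quad\rho(C,m/n)\le1-\delta .
\]
Then $\PP_{G,m}(J+C/\Delta)\ne0$. Moreover, for any $0<\epsilon<1$, a deterministic
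algorithm computes its logarithm within additive error $\epsilon$ in
$n^{O(\ln n-\ln\epsilon)}$ time. The implied constant depends on $\delta$ only.
\end{stmt}

\begin{stmt}{(1.4) Theorem}
Fix a rational symmetric matrix $C$ and a positive rational probability vector $p$ with
$\rho(C,p)>1$, and fix $\alpha>0$. It is NP-hard to approximate
$\PP_{G,m}(J+C/\Delta)$ within a factor of $\exp(n^{1-\alpha})$, given a
$\Delta$-regular graph $G$ with $1/\alpha\le\Delta\le n^\alpha$ and multiplicities with
$\|m/n-p\|_1\le\alpha$.
\end{stmt}

If $p$ is uniform and the symmetries of $C$ act transitively on the colors, then
Theorem 1.4 holds with $m=np$ exactly.

\sub{(1.5) The best constant}
Fix $\gamma<1$. By (1.2.1), Theorem 1.3 applies to every complex symmetric $A$ with
$|a_{ij}-1|\le\gamma/\Delta$, for all $k$ and $m$ and all regular graphs of degree at
least $\Delta_0(\gamma)$. On the other hand, the $2\times2$ matrix with
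$c_{11}=c_{22}=\gamma$ and $c_{12}=-\gamma$ has $\rho=\gamma$ at $p=(1/2,1/2)$. So for
$\gamma>1$ the problem is NP-hard.

\sub{(1.6) Colorings and the Potts model}
The threshold can lie far outside the polydisc of Section 1.5. Let $k\ge3$ be fixed and
let all color classes have the same size.

For $C=-\beta I$, every monochromatic edge is penalized by a factor of
$1-\beta/\Delta$. Here $\rho=\beta/k$. Indeed, $\rho_2=\beta/k$, and with
$f(a)=a\ln a-a+1$ we have
\[
\max_{b\ge0}\bigl((1-a)(b-1)-f(b)\bigr)=e^{1-a}-2+a\le f(a),
\]
as one sees by comparing second derivatives. We sum this over $a=kx_i$, $b=ky_i$. Thus
the threshold is $\beta=k$, whereas \cite{BS16} reaches $\beta\approx0.2$.

For $C=\beta I$ we get the ferromagnetic Potts model. The supremum defining $\rho_1$
may be taken over $x=y$, and the solution of the Curie--Weiss--Potts model \cite{EW90}
gives the threshold
\[
\beta=\frac{2(k-1)\ln(k-1)}{k-2}.
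\]
Metastable ordered states appear earlier, at about half of this value when $k$ is large
\cite{C+12}. Hence Theorem 1.3 continues to hold where the mean-field equations have
several stable solutions.

\sub{(1.7) Related work}
For antiferromagnetic two-spin systems without multiplicities, the computational
threshold is the uniqueness threshold on the regular tree \cite{We06,Sl10,SS14}. With
more spins, there are general hardness results based on the dominant phases of random
bipartite graphs \cite{GSV15,G+16}. Nearly matching algorithms were recently found for
colorings and the antiferromagnetic Potts model \cite{B+26}.

With multiplicities, sharp thresholds are known for independent sets \cite{DP23,N+26}
and for the ferromagnetic Ising model \cite{C+22}. The idea that a global constraint
turns coexistence of ferromagnetic phases into NP-hardness comes from \cite{C+22}.
Equitable colorings with at least $2\Delta$ colors are sampled in \cite{KPP26}. For the
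zero-field Ising model without multiplicities, an asymptotically optimal zero-free disc
was found in \cite{PRS24}.

We pass from zeros to algorithms by the interpolation method of \cite{BS16,Ba16}, but we
exclude zeros differently. We attach a complex weight function to each vertex, which
makes the partition function a multilinear form, and maximize its absolute value against
a product of suitable costs. Cauchy estimates show that a maximizer satisfies the
mean-field equations, and the entropy inequality then forces it to be constant. A
non-zero form cannot vanish where it is largest. Our costs are built on $L^q$ norms with
degree-dependent exponents, as in extremal inequalities for homomorphisms
\cite{GT04,S+20}.

We do not determine the best $\gamma$ for irregular graphs or for small degrees. In
Theorem 1.4 the degree grows slowly with $n$, and we do not prove hardness for a fixed
degree. The running time in Theorem 1.3 is quasi-polynomial, as in \cite{BS16}; see
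\cite{YZ26} for polynomial time at unbounded degree in several models without
multiplicities.

\section{The algorithm}

\sub{(2.1) Notation}
The main case is $k=n$ and $m=(1,\dots,1)$. For $f:\{1,\dots,n\}\to\mathbb C$ let
\[
\av f=\frac1n\sum_if(i),\qquad \|f\|_q=(\av|f|^q)^{1/q},\qquad
(Cf)(i)=\frac1n\sum_jc_{ij}f(j).
\]
A \emph{density} is a function $x\ge0$ with $\av x=1$, and we write $D(x)=\av(x\ln x)$.

\begin{stmt}{(2.2) Theorem}
For every $0<\delta<1$ there is $\Delta_0$ such that the following holds. Let $G$ be
$\Delta$-regular with $\Delta\ge\Delta_0$. Let $C$ be an $n\times n$ complex symmetric
matrix with zero row sums such that
\begin{equation}
|c_{ij}|\le\frac1\delta,\qquad \|Cf\|_2\le(1-\delta)\|f\|_2,\qquad
\Re\av(x\,Cy)\le(1-\delta)\bigl(D(x)+D(y)\bigr) \tag{2.2.1}
\end{equation}
for all $i,j$, all functions $f$ and all densities $x,y$. Then
\[
\sum_{\sigma}\exp\Bigl\{\frac1\Delta\sum_{\{u,v\}\in E}c_{\sigma(u)\sigma(v)}\Bigr\}\ne0,
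\]
where $\sigma$ ranges over the bijections $V\to\{1,\dots,n\}$.
\end{stmt}

\sub{(2.3) Proof of Theorem 1.3}
Consider the polynomial $F(t)=\PP_{G,m}(J+tC/\Delta)$, of degree at most $|E|$. Let $t$
be within $\delta^2/4$ of some $t_0\in[0,1]$. For large $\Delta$ we have
$1+tc_{ij}/\Delta=\exp(c'_{ij}/\Delta)$ with $|c'_{ij}-t_0c_{ij}|\le\delta/2$. By
(1.2.1), $\rho(C',m/n)\le1-\delta/2$.

Replace color $i$ by $\mu_i$ identical colors of multiplicity $1$. This multiplies the
partition function by $\prod_i\mu_i!$. It does not increase $\rho$, since merging colors
increases neither relative entropy nor the norms defining $\rho_2$. Next, replace
$c'_{ij}$ by $c'_{ij}-r_i-r_j+r$, where $r_i$ is the mean of the $i$-th row and $r$ is
the mean of all entries. This leaves $\rho$ unchanged and, as $G$ is regular, multiplies
the partition function by $e^{-nr/2}$. The resulting matrix satisfies the hypotheses of
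Theorem 2.2 with $\delta/8$ in place of $\delta$. Hence $F(t)\ne0$.

By \cite[Lemma 2.2.3]{Ba16}, there are $\beta>1$ and a polynomial $\psi$, depending only
on $\delta$, such that $\psi(0)=0$, $\psi(1)=1$ and $\psi$ maps the disc $|z|\le\beta$
into the $\delta^2/4$-neighborhood of $[0,1]$. So $F\circ\psi$ has no zeros in this
disc. Factoring it, we see that the Taylor polynomial of $\ln F(\psi(z))$ at $0$ of
order $l$ has error at most $\deg(F\circ\psi)/((\beta-1)\beta^l)$ at $z=1$. Thus
$l=O(\ln n-\ln\epsilon)$ suffices. This Taylor polynomial is computed from the first $l$
derivatives of $F$ at $0$. Those are found in $(|E|k)^{O(l)}$ time by listing all sets
of at most $l$ edges and all colorings of their endpoints \cite[Section 2.1]{BS16}.
\qed

\medskip
Theorem 2.2 is proved in Sections 3--5, and Theorem 1.4 in Section 6.

\section{An extremal problem}

In Sections 3--5, $G$ and $C$ are as in Theorem 2.2. We put $M=1/\delta$ and
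$K=e^{M+3}$. Constants in $O(\cdot)$ depend on $\delta$ only. We choose $\eta>0$
sufficiently small in terms of $\delta$. The notation $o(\cdot)$ refers to
$\Delta\to\infty$ with $\delta$ and $\eta$ fixed, uniformly in all other data. In
particular, $o(1)$ can be absorbed into $O(\eta^2)$. Note that $n>\Delta$.

\sub{(3.1) Definitions}
For $U\subset V$, let $G_U$ be the graph on $V$ formed by the edges of $G$ with both
endpoints in $U$, and let $d_U(u)$ be the degree of $u$ in $G_U$. For a family
$g=(g_u)_{u\in V}$ of complex functions of the color, let
\[
Z_U(g)=\frac1{n!}\sum_\sigma\ \prod_{u\in V}g_u(\sigma(u))
\prod_{\{u,v\}\in E(G_U)}e^{c_{\sigma(u)\sigma(v)}/\Delta}.
\]
We must prove that $Z_V(1)\ne0$. Put
\[
\kappa_u=1-\frac\delta2-(1-\delta)\frac{d_U(u)}\Delta\in
\Bigl[\frac\delta2,\,1-\frac\delta2\Bigr],\qquad q_u=\frac1{\kappa_u},
\]
and define the \emph{cost} of a function $f$ at $u$ by
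\[
N_{U,u}(f)=\min\Bigl\{K\|f\|_1,\ \ \|f\|_{q_u}+\eta\|f-\av f\|_2
+\eta^3\|f-\av f\|_\infty\Bigr\}.
\]
The constant function $1$ has cost $1$. The \emph{spike} $\chi_i$, equal to $n$ at $i$
and to $0$ elsewhere, has cost $K$ when $n$ is large. Costs do not increase when $U$
shrinks. Let
\begin{equation}
\Lambda=\max_{U,\,g}\ \frac{|Z_U(g)|}
{e^{\sqrt\eta\,|V\setminus U|}\prod_{u\in V}N_{U,u}(g_u)}, \tag{3.1.1}
\end{equation}
where no $g_u$ is identically zero. The maximum exists and is positive. We will show
that it is attained at $U=V$ and $g=1$, which proves Theorem 2.2.

We use the variational formula
\begin{equation}
\ln\|f\|_{1/\kappa}=\max_x\bigl(\av(x\ln|f|)-\kappa D(x)\bigr), \tag{3.1.2}
\end{equation}
where the maximum over densities is attained at $x$ proportional to $|f|^{1/\kappa}$. As
a function of $\kappa$, the left side is convex. Its derivative is $-D(x)$, and its
second derivative is at most $\kappa^{-1}\av(x\ln^2x)$.

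We begin with two estimates that are accurate up to a factor of $e^{o(n)}$.

\begin{stmt}{(3.2) Lemma}
Suppose that $j$ of the functions $g_u$ are spikes, while the others satisfy
$\|g_u\|_{q_u}=1$ and $\|g_u\|_\infty=O(1)$. Then $|Z_U(g)|\le\exp\{(M+2)j+o(n)\}$.
\end{stmt}

\begin{proof}
We may assume that the spikes have distinct colors. Fix $0<\epsilon<1/2$. Let $V'$ be
the set of the other $n'=n-j$ vertices. On the $n'!$ bijections that agree with the
spikes, consider the weight
\[
\omega(\sigma)=\prod_{u\in V'}\bigl(|g_u(\sigma(u))|+\epsilon\bigr)
\prod_{\{u,v\}\in E(G_U)}e^{\Re c_{\sigma(u)\sigma(v)}/\Delta}.
\]
Let $\nu$ be the probability distribution proportional to $\omega$, and let
$\mathcal D$ be its entropy relative to the uniform distribution. Since
$n^jn'!/n!\le e^j$,
\begin{equation}
\ln|Z_U(g)|\le j+\EE_\nu\ln\omega-\mathcal D. \tag{3.2.1}
\end{equation}
It suffices to bound this by $(M+2)j+O(\epsilon n)+o(n)$ for each fixed $\epsilon$. This
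is clear if $n'\le\epsilon n$, so let $n'>\epsilon n$.

Exchanging the colors of two vertices of $V'$ changes $\omega$ by a factor of at most
$b=b(\delta,\epsilon)$. Hence, given the colors of all but $r$ vertices of $V'$, each
remaining vertex takes any given color with probability at most $b/r$.

We reduce correlations by conditioning, as in \cite{Mo08,RT12}. For $S\subset V'$, let
$T(S)$ be the sum, over ordered pairs of distinct $u,v\in V'\setminus S$, of the mutual
information of $\sigma(u)$ and $\sigma(v)$ given $\sigma|_S$. Consider
\[
\sum_{v\in V'\setminus S}\bigl(\ln n'-\operatorname{Ent}(\sigma(v)\mid\sigma|_S)\bigr),
\]
where $\operatorname{Ent}$ is Shannon entropy. While $|S|\le n'/2$, each term lies in
$[0,\ln2b]$. Adding the best vertex to $S$ increases the sum by at least
$T(S)/n'-\ln2b$. So some $S$ with $|S|\le\epsilon n'$ has
$T(S)\le(1+2/\epsilon)n'\ln2b$.

Fix this $S$, let $R=V'\setminus S$ and $r=|R|$, and let $x_v$ be the conditional
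density of $\sigma(v)$ given $\sigma|_S$. On each edge inside $R$, replace the joint
conditional law of the endpoints by the product of the marginals. By the Pinsker and
Cauchy--Schwarz inequalities, this changes $\EE\ln\omega$ by
$O(\sqrt{|E|\,T(S)}/\Delta)=o(n)$. Now (2.2.1) and (3.1.2) give
\begin{equation}
\begin{split}
\EE\ln\omega&\le Mj+O(\epsilon n)+o(n)+
\sum_{v\in R}\Bigl(\kappa_v+(1-\delta)\frac{d_U(v)}\Delta\Bigr)\EE D(x_v)\\
&\le Mj+O(\epsilon n)+o(n)+\sum_{v\in R}\EE D(x_v).
\end{split}\tag{3.2.2}
\end{equation}

To bound $\mathcal D$ from below, we condition on $\sigma|_S$ and reveal the colors of
$R$ in random order, as in \cite{Ra97}. In the chain rule, $v$ contributes the entropy
of its current conditional law relative to the uniform law on the unused colors. Suppose
that $l$ vertices, including $v$, remain when $v$ is reached. On average, this uniform
law gives each color mass at most
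\[
\frac b{rl}+\frac{l-1}{l(r-1)}\le\frac1r\Bigl(1+\frac bl\Bigr).
\]
By joint convexity of relative entropy, $v$ contributes at least
$D(x_v)-\ln(n/r)-b/l$. Since $l$ is uniform in $\{1,\dots,r\}$ and
$r\ln(n/r)\le n-r$, we get
\[
\mathcal D\ge\sum_{v\in R}\EE D(x_v)-j-\epsilon n-b(1+\ln n).
\]
Together with (3.2.1) and (3.2.2), this completes the proof.
\end{proof}

\begin{stmt}{(3.3) Lemma}
We have $\Lambda\ge e^{-o(n)}$.
\end{stmt}

\begin{proof}
Let $Z(t)$ be the value of $Z_V(1)$ for the matrix $tC$. If $t$ is within $\delta^2/2$
of $[0,1]$, then $tC$ satisfies (2.2.1) with $\delta/2$, so $|Z(t)|\le e^{o(n)}$ by
Lemma 3.2. Also $Z(0)=1$. By the two-constants theorem, for each fixed small $s>0$ there
is $t$ with $|t-1|\le s$ and $|Z(t)|\ge e^{-o(n)}$. It remains to show that
$|Z(t)|\le\Lambda(1+O(s))^n$.

The summands of $Z(t)$ are those of $Z(1)$ multiplied by $\prod_ve^{zX_v}$, where
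$z=(t-1)/2$ and $X_v=\Delta^{-1}\sum_{w:\{v,w\}\in E}c_{\sigma(v)\sigma(w)}$. We write
\[
e^{zX_v}=1+\frac1{2\pi\ii}\oint_{|\zeta|=1}
\frac{z\,e^{\zeta X_v}}{\zeta(\zeta-z)}\,d\zeta
\]
and expand the product. Each integral is against a measure of total variation $O(s)$.
Consider the term in which the integral is chosen for the vertices of a set $T$. Fix the
variables $\zeta$, and fix the colors on $T$ using the identity
$1=\frac1n\sum_i\chi_i$. We obtain an average of values $Z_V(g)$, where $g$ has spikes
on $T$ and carries factors $e^{h_w}$ with $\sum_w\|h_w\|_\infty\le M|T|$. The product of
the costs of such a family is $e^{O(|T|)}$. So the term is at most
$\Lambda\,(O(s))^{|T|}$, and we sum over $T$.
\end{proof}

\sub{(3.4) The maximizer}
Among the maximizers $(U,g)$ of (3.1.1), we fix one in which as many $g_v$ as possible
are multiples of spikes. We call those vertices \emph{pinned} and the others
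\emph{free}. We normalize so that $N_{U,v}(g_v)=1$ and $\av g_v\ge0$ for all $v$.

Replacing $g_v$ by $f$ multiplies $Z_U(g)$ by a linear functional $\av(fw_v)$ of $f$.
This defines a function $w_v$, and
\[
\av(g_vw_v)=1,\qquad |\av(fw_v)|\le N_{U,v}(f)\ \text{ for all } f,\qquad
\|w_v\|_\infty\le K.
\]
If the cost of $g_v$ equals $K\|g_v\|_1$, then $|w_v(i)|=K$ for some $i$, and $g_v$ can
be replaced by a multiple of $\chi_i$. Hence for a free $v$ the cost is given by the
second expression in its definition. That expression is a norm, and $w_v$ is its
subgradient at $g_v$. Put $a_v=g_v-\av g_v$ and $q=q_v$. Adding the subdifferentials of
the three terms, we find that if $a_v\ne0$, then
\begin{equation}
w_v=\frac{|g_v|^{q-2}\,\overline{g_v}}{\|g_v\|_q^{q-1}}
+\lambda_v\overline{a_v}-\av(\lambda_v\overline{a_v}), \tag{3.4.1}
\end{equation}
where $\lambda_v$ is a real function satisfying
\[
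\lambda_v\ge\frac\eta{\|a_v\|_2},\qquad \|\lambda_va_v\|_1\le\eta+\eta^3,\qquad
|\av(\lambda_v\overline{a_v})|\le\eta^3.
\]
If $a_v=0$, then $g_v=1$ and
\begin{equation}
w_v=1+\eta w'+\eta^3w'',\qquad\text{where }\|w'\|_2\le1\text{ and }\|w''\|_1\le2.
\tag{3.4.2}
\end{equation}
For every $v$, free or pinned, let $x_v$ be the density proportional to $|g_v|^{q_v}$.

\begin{stmt}{(3.5) Lemma}
\begin{enumerate}
\item If $v$ is free, then $\|g_v\|_\infty=O(1)$, $\|g_v\|_{q_v}=1-O(\eta)$ and
$\|g_vw_v-x_v\|_1=O(\eta)$.
\item For every $v$ and every function $h$ with $\|h\|_\infty\le1$,
\[
N_{U,v}(g_ve^h)\le\exp\bigl\{\Re\av(x_vh)+O(\eta\|h\|_\infty+\|h\|_\infty^2)\bigr\}.
\]
\item We have $|V\setminus U|=o(n)$. All but $o(n)$ vertices $u$ are \emph{typical},
meaning that $\|g_u-1\|_\infty=o(1)$ and the same holds for all but $o(\Delta)$
neighbors of $u$.
\end{enumerate}
\end{stmt}

\begin{proof}
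Write $q=q_v$. For a free $v$ we have $\av g_v\le\|g_v\|_q\le1$. At a color where
$|g_v|>1$, we have $\Re(g_v\overline{a_v})\ge0$, so (3.4.1) gives
\[
K|g_v|\ge\Re(g_vw_v)\ge|g_v|^q-\eta^3|g_v|.
\]
As $q-1\ge\delta/2$, this bounds $g_v$. The rest of Part 1 follows from the definition
of the cost, (3.4.1) and (3.4.2).

Part 2 is immediate for a pinned vertex. For a free vertex, we have
$\|g_ve^h\|_q^q=\|g_v\|_q^q\,\av(x_ve^{q\Re h})$, and the other two terms of the cost
change by $O(\eta\|h\|_\infty)$.

If $j$ vertices are pinned, then Lemmas 3.2 and 3.3 and the choice of $K$ give
\[
\sqrt\eta\,|V\setminus U|+j+\sum_{v\text{ free}}\ln\frac1{\|g_v\|_{q_v}}=o(n).
\]
Each term of the sum is at least $\eta^3\|a_v\|_\infty$. Hence $\|g_v-1\|_\infty=o(1)$
for all but $o(n)$ vertices, and Part 3 follows by Markov's inequality.
\end{proof}

\section{Mean-field equations at the maximizer}

From now on, $w\sim u$ means adjacency in $G_U$. For a color $i$, define a function of
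$\sigma$ by
\[
H_u(i)=\frac1\Delta\sum_{w\sim u}c_{i\sigma(w)}.
\]
The goal of this section is to show that $w_v$ is determined, up to $O(\eta^2)$, by the
mean value of $H_v$.

\sub{(4.1) Cauchy estimates}
Let $S\subset V$ and let $F$ be a function of $\sigma$. In the sum defining $Z_U(g)$,
delete the factors $g_u$ for $u\in S$ and all edges meeting $S$, insert the factor $F$,
and divide the result by $Z_U(g)$. We denote this quantity by $\langle F\rangle_S$. It
is unchanged if the roles of two vertices of $S$ are exchanged in $F$.

A \emph{field} is a sum $h=\sum_wh_w(\sigma(w))$ with $\sum_w\|h_w\|_\infty=O(1)$ and
$\max_w\|h_w\|_\infty=O(1/\Delta)$. For example, $H_u(i)$ is a field. We put
\[
s(h)=\sum_w\av(x_wh_w),\qquad\widehat h=h-s(h),
\]
and call $\Phi=e^{t\widehat h}$ \emph{admissible} if $|t|\le1/\eta$. Inside
$\langle\cdot\rangle_S$, we always omit from fields the terms with $w\in S$.

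For $|S|\le3$, any colors $i_u$ and any admissible $\Phi$,
\begin{equation}
\Bigl\langle\Phi\prod_{u\in S}\chi_{i_u}(\sigma(u))\Bigr\rangle_S=O(1). \tag{4.1.1}
\end{equation}
Indeed, up to a bounded factor for the edges inside $S$, the left side is
$e^{-ts(h)}Z_U(g')/Z_U(g)$, where $g'_u=\chi_{i_u}$ on $S$ and
\[
g'_w(j)=g_w(j)\exp\Bigl\{th_w(j)-\frac1\Delta\sum_{u\in S,\ u\sim w}c_{i_uj}\Bigr\}
\quad\text{for }w\notin S.
\]
By Part 2 of Lemma 3.5, the product of the costs of $g'$ is at most
$K^3\exp\{\Re\, ts(h)+O(1)\}$. So (4.1.1) follows from maximality.

Now multiply $\Phi$ by $e^{t_1\widehat h_1+t_2\widehat h_2}$, where $h_1,h_2$ are
fields, and apply Cauchy's estimates in the discs $|t_1|,|t_2|\le1/\eta$. The bound in
(4.1.1) becomes
\begin{equation}
\begin{aligned}
&O(\eta)&&\text{if we insert }\ \widehat h_1\ \text{ or }\ e^{\widehat h_1}-1,\\
&O(\eta^2)&&\text{if we insert }\ e^{\widehat h_1}-1-\widehat h_1\ \text{ or }\
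\widehat h_2\bigl(e^{\widehat h_1}-1\bigr).
\end{aligned}\tag{4.1.2}
\end{equation}
Averaging over $i_u$ removes the factor $\chi_{i_u}(\sigma(u))$. So these bounds hold
with fewer spikes as well, and the fields may depend on the colors of $S$.

Let $u\notin S$ be typical, where $|S|\le2$. Then $g_u=1+o(1)$, and $s(H_u(i))=o(1)$ for
all $i$ because $C1=0$. Omitting the term of $u$ from $\Phi$ changes it by a factor
$1+o(1)$ that depends on $\sigma(u)$ only. Therefore,
\begin{equation}
\langle F\rangle_S=\bigl\langle F\,e^{\widehat H_u(\sigma(u))}\bigr\rangle_{S\cup\{u\}}
+o(1) \tag{4.1.3}
\end{equation}
whenever $F$ is a product of an admissible $\Phi$, at most one field, and spikes at
distinct vertices of $S\cup\{u\}$.

\begin{stmt}{(4.2) Lemma}
Let $\Phi$ be admissible. Let either $S=\{v\}$ and $F=\Phi$, or $S=\{v,v'\}$ and
$F=\Phi\,\chi_j(\sigma(v'))$. Let $i$ be a color that is not the color of a pinned
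vertex outside $S$ and, in the second case, is different from $j$. Then
\[
\langle\chi_i(\sigma(v))F\rangle_S=\langle F\rangle_S+O(\eta).
\]
\end{stmt}

\begin{proof}
Since $\sigma$ is a bijection, $\frac1n\sum_u\chi_i(\sigma(u))=1$. Hence
$\langle F\rangle_S$ is the average over $u\in V$ of
$\langle\chi_i(\sigma(u))F\rangle_S$. This quantity vanishes if $u=v'$ or if $u\notin S$
is pinned. Otherwise it is $O(1)$, by (4.1.1) and Part 1 of Lemma 3.5. For a typical
$u\notin S$, (4.1.3) and (4.1.2) give
\begin{align*}
\langle\chi_i(\sigma(u))F\rangle_S&=\langle\chi_i(\sigma(u))F\rangle_{S\cup\{u\}}+O(\eta),\\
\langle\chi_i(\sigma(v))F\rangle_S&=\langle\chi_i(\sigma(v))F\rangle_{S\cup\{u\}}+O(\eta).
\end{align*}
The two main terms are equal by symmetry, and all but $o(n)$ vertices are typical.
\end{proof}

\begin{stmt}{(4.3) Corollary}
No vertex is pinned.
\end{stmt}

\begin{proof}
Suppose that $g_v=\chi_i/K$. No other pinned vertex has color $i$, as $Z_U(g)\ne0$. By
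Lemma 4.2,
\[
K=\bigl\langle\chi_i(\sigma(v))e^{H_v(i)}\bigr\rangle_v
=\bigl\langle e^{H_v(i)}\bigr\rangle_v+O(\eta).
\]
The last bracket equals $Z_{U\setminus\{v\}}(g')/Z_U(g)$, where $g'_v=1$, where
$g'_w(j)=g_w(j)e^{c_{ij}/\Delta}$ for $w\sim v$, and $g'_w=g_w$ otherwise. By maximality
and Part 2 of Lemma 3.5, its absolute value is at most
$\exp\{\sqrt\eta+M+O(\eta)\}$. This contradicts $K=e^{M+3}$.
\end{proof}

We now improve the error in Lemma 4.2. This is where the regularity of $G$ is used.

\begin{stmt}{(4.4) Lemma}
For every vertex $v$, color $i$ and field $h$,
\[
\langle\chi_i(\sigma(v))e^h\rangle_v=\langle e^h\rangle_v+O(\eta^2).
\]
\end{stmt}

\begin{proof}
Put $\Phi=e^{\widehat h}$ and $X=\chi_i(\sigma(v))\Phi$. Let $u\ne v$ be typical and let
$S=\{u,v\}$. Recall that $H_u(j)$ and $\widehat H_u(j)$ differ by a constant which is
$o(1)$. By (4.1.3) and (4.1.2),
\[
\langle X\rangle_v=\langle X\rangle_S+\frac1n\sum_j
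\bigl\langle\chi_j(\sigma(u))H_u(j)X\bigr\rangle_S+O(\eta^2).
\]
For $j\ne i$, apply Lemma 4.2 to the vertex $u$, the color $j$ and the function
$Xe^{t\widehat H_u(j)}$. The error is $O(\eta)$ throughout the disc $|t|\le1/\eta$.
Differentiating at $t=0$, we get
\[
\bigl\langle\chi_j(\sigma(u))H_u(j)X\bigr\rangle_S=\langle H_u(j)X\rangle_S+O(\eta^2).
\]
Since $\sum_jH_u(j)=0$ and the color $j=i$ has weight $1/n$, we conclude that
\begin{equation}
\langle X\rangle_v=\langle X\rangle_S+O(\eta^2). \tag{4.4.1}
\end{equation}
Similarly, by (4.1.3), (4.1.2) and the symmetry between $u$ and $v$,
\[
\langle\chi_i(\sigma(u))\Phi\rangle_v
=\bigl\langle\chi_i(\sigma(u))(1+H_u(i))\Phi\bigr\rangle_S+O(\eta^2)
=\bigl\langle(1+H_u(i))X\bigr\rangle_S+O(\eta^2).
\]
By (4.1.3) and the last case of (4.1.2), we have
$\langle H_u(i)X\rangle_S=\langle H_u(i)X\rangle_v+O(\eta^2)$. With (4.4.1), this gives
\[
\langle\chi_i(\sigma(u))\Phi\rangle_v=\langle X\rangle_v+\langle H_u(i)X\rangle_v
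+O(\eta^2).
\]
For the other $o(n)$ vertices $u$, all three brackets are $O(1)$. Averaging over $u$, we
obtain
\[
\langle\Phi\rangle_v=\langle X\rangle_v+
\frac1n\sum_w\frac{d_U(w)}\Delta\langle c_{i\sigma(w)}X\rangle_v+O(\eta^2).
\]
As $\sum_wc_{i\sigma(w)}=0$, we may replace $d_U(w)/\Delta$ by $d_U(w)/\Delta-1$. The
absolute values of the new coefficients sum to at most $2|V\setminus U|=o(n)$, and each
bracket is $O(1)$ by (4.1.1). Hence $\langle\Phi\rangle_v=\langle X\rangle_v+O(\eta^2)$,
and we multiply by $e^{s(h)}=O(1)$.
\end{proof}

\begin{stmt}{(4.5) Proposition}
For every vertex $v$ and color $i$,
\[
w_v(i)=W_v\exp\{\varphi_v(i)+O(\eta^2)\},\qquad\text{where}\quad
W_v=\langle1\rangle_v\quad\text{and}\quad
\varphi_v=\frac1\Delta\sum_{u\sim v}C(g_uw_u).
\]
\end{stmt}

\begin{proof}
Let $h$ be a field with $h_v=0$. By (4.1.2),
\[
\langle e^h\rangle_v=e^{s(h)}\bigl(W_v+\langle\widehat h\rangle_v+O(\eta^2)\bigr),
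\qquad\langle\widehat h\rangle_v=O(\eta),\qquad W_v=O(1).
\]
By Lemma 4.4,
\begin{equation}
w_v(i)=\bigl\langle e^{H_v(i)}\bigr\rangle_v+O(\eta^2),\qquad
\langle e^h\rangle_\emptyset=\frac1n\sum_ig_v(i)
\bigl\langle e^{h+H_v(i)}\bigr\rangle_v+O(\eta^2). \tag{4.5.1}
\end{equation}
Taking $h=0$, we get $1=O(|W_v|+\eta)$, so $1/W_v=O(1)$. Therefore,
\[
\langle e^h\rangle_v=W_v\exp\{\ell(h)+O(\eta^2)\},\qquad\text{where}\quad
\ell(h)=s(h)+\langle\widehat h\rangle_v/W_v
\]
is linear in $h$. Substituting in (4.5.1) and using $\av(g_vw_v)=1$, we obtain
\[
w_v(i)=W_v\exp\{\ell(H_v(i))+O(\eta^2)\},\qquad
\langle e^{th}\rangle_\emptyset=e^{t\ell(h)}+O(\eta^2)\quad\text{for }|t|\le1.
\]
Differentiating the second relation at $t=0$ gives
$\ell(h)=\langle h\rangle_\emptyset+O(\eta^2)$. Finally,
$\langle H_v(i)\rangle_\emptyset=\varphi_v(i)$ by the definition of the functions $w_u$.
\end{proof}

\section{Proof of Theorem 2.2}

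The entropy inequality will show that the maximizer is close to a constant, and the
bound on the norm of $C$ that it is exactly constant.

\sub{(5.1) The functions $\varphi_v$ are small}
Fix $v$ and put $\mathcal E=\frac{1-\delta}\Delta\sum_{u\sim v}D(x_u)$. Removing $v$
from $U$ increases $\kappa_u$ by $(1-\delta)/\Delta$ for each $u\sim v$. By Part 1 of
Lemma 3.5, all densities proportional to $|g_u|^{1/\kappa}$ with $\delta/2\le\kappa\le1$
are bounded. So the derivative formulas after (3.1.2) give
\[
N_{U\setminus\{v\},u}(g_u)\le
\exp\Bigl\{-\frac{1-\delta}\Delta D(x_u)+O\Bigl(\frac\eta\Delta\Bigr)\Bigr\}.
\]
Compare the maximizer with the pair obtained by removing $v$ from $U$ and replacing
$g_v$ by $1$. This gives
\begin{equation}
\ln|W_v|\le-\mathcal E+O(\sqrt\eta). \tag{5.1.1}
\end{equation}

Next, $\varphi_v=\Delta^{-1}\sum_{u\sim v}Cx_u+O(\eta)$ by Part 1 of Lemma 3.5. Hence,
by (2.2.1), every density $y$ satisfies
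\[
\av(y\ln|g_v|)+\Re\av(y\varphi_v)-D(y)\le
\av(y\ln|g_v|)-\kappa'D(y)+\mathcal E+O(\eta),
\]
where $\kappa'=\kappa_v+\delta/2$. Maximizing over $y$ and using (3.1.2), we get
\begin{equation}
\ln\av\bigl|g_ve^{\varphi_v}\bigr|\le\ln\|g_v\|_{1/\kappa'}+\mathcal E+O(\eta).
\tag{5.1.2}
\end{equation}
Since $\av(g_vw_v)=1$, Proposition 4.5 shows that the left sides of (5.1.1) and (5.1.2)
add up to at least $-O(\eta^2)$. Thus $\ln\|g_v\|_{1/\kappa'}\ge-O(\sqrt\eta)$, whereas
$\ln\|g_v\|_{1/\kappa_v}\le0$.

Let $x'$ be the density proportional to $|g_v|^{1/\kappa'}$. By convexity in $\kappa$,
we get $(\delta/2)D(x')=O(\sqrt\eta)$, and so $\|x'-1\|_1=O(\eta^{1/4})$ by Pinsker's
inequality. The density $x_v$ is proportional to a power of the bounded function $x'$,
with exponent $\kappa'/\kappa_v\in(1,2]$. Hence $\|x_v-1\|_1=O(\eta^{1/4})$ too. This
holds for all $v$, and $C1=0$, so
\begin{equation}
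\theta:=\max\Bigl\{\eta,\ \max_v\|\varphi_v\|_\infty\Bigr\}=O(\eta^{1/4}). \tag{5.1.3}
\end{equation}

\sub{(5.2) Linearization}
In this subsection, estimates for functions are pointwise. Let $v$ be a vertex with
$a_v\ne0$; we drop the index $v$. Since $\av\varphi=0$, Proposition 4.5 gives
\[
w=W\bigl(1+\varphi+O(\theta^2)\bigr),\qquad\text{where }W=\av w.
\]
We have $|W|\le1$, $\ 0\le\av g\le\|g\|_q\le1$ and $1=\av(gw)=W(\av g+O(\theta))$. Hence
$W$, $\av g$ and $\|g\|_q$ are all $1+O(\theta)$.

Put $\Psi(z)=|z|^{q-2}\overline z$. Equation (3.4.1) now implies
\[
\Psi(g)-\Psi(\av g)+\lambda\overline a=O(\theta).
\]
Multiply by $a$ and take real parts. For bounded $z$ and $z_0\in[1/2,1]$, the standard
monotonicity inequality bounds $\Re\,(z-z_0)(\Psi(z)-\Psi(z_0))$ from below by a
positive constant times $|z-z_0|^2$. As $\lambda\ge0$, we get $a=O(\theta)$.

It follows that $\|g\|_q=\av g+O(\theta^2)$. Since $g$ has cost $1$ and $\av(gw)=1$, the
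numbers $\av g$, $\|g\|_q$ and $W$ are in fact $1+O(\theta^2)$. Also
\[
\Psi(g)=1+(q-1)\Re a-\ii\Im a+O(\theta^2).
\]
Restore the index and define
\[
\xi_v=(q_v+\lambda_v)\Re a_v-\ii\lambda_v\Im a_v .
\]
Then (3.4.1) gives
\begin{equation}
\xi_v-a_v=\varphi_v+O(\theta^2)\qquad\text{and}\qquad g_vw_v=1+\xi_v+O(\theta^2).
\tag{5.2.1}
\end{equation}
Comparing real and imaginary parts separately, we also have
\begin{equation}
|\xi_v-a_v|\ge(1-\kappa_v)|\xi_v|\qquad\text{and}\qquad
\|\xi_v\|_2\ge\|\lambda_va_v\|_2\ge\eta. \tag{5.2.2}
\end{equation}

\sub{(5.3) The maximizer is constant}
Suppose that some $a_v\ne0$. Among such vertices, choose $v$ with the largest value
$\xi=\|\xi_v\|_2$. Then $\xi\ge\eta$. For every vertex $u$, using (5.2.1) if $a_u\ne0$
and (3.4.2) otherwise, we get
\[
\|C(g_uw_u)\|_2\le(1-\delta)\xi+O(\theta^2),\qquad
\|C(g_uw_u)\|_\infty\le M\xi+O(\theta^2).
\]
The second bound and (5.1.3) give $\theta=O(\xi)$, so $\theta^2=O(\eta^{1/4}\xi)$. The
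first bound, (5.2.1) and (5.2.2) then give
\[
\Bigl(\frac\delta2+(1-\delta)\frac{d_U(v)}\Delta\Bigr)\xi
\le\|\xi_v-a_v\|_2\le(1-\delta)\frac{d_U(v)}\Delta\,\xi+O(\eta^{1/4}\xi).
\]
This is impossible for small $\eta$. Hence $g_v=1$ for all $v$.

Finally, suppose that there is a vertex $v\notin U$. Let
$h^i=\Delta^{-1}\sum_wc_{i\sigma(w)}$, where $w$ ranges over the neighbors of $v$ in $G$
that lie in $U$. All $x_w$ equal $1$, so $s(h^i)=0$. By (4.1.2),
\[
\frac{Z_{U\cup\{v\}}(1)}{Z_U(1)}
=\frac1n\sum_i\bigl\langle\chi_i(\sigma(v))e^{h^i}\bigr\rangle_v=1+O(\eta).
\]
So adding $v$ to $U$ multiplies the ratio in (3.1.1) by $e^{\sqrt\eta}|1+O(\eta)|>1$, a
contradiction. Therefore $U=V$ and $|Z_V(1)|=\Lambda>0$. \qed

\section{Proof of Theorem 1.4}

We return to the notation of Section 1.2 and put $B(x,y)=(x-p)^TC(y-p)$. Constants in
this section may depend on $C$, $p$ and $\alpha$.

\sub{(6.1) Phases}
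Choose an integer $t_0\ge2$ such that $t=1-1/t_0$ satisfies $t\rho(C,p)>1$. For a pair
$\omega=(x,y)$ of probability vectors, let
\[
\psi(\omega)=tB(x,y)-D(x)-D(y),\qquad z(\omega)=x+y-2p.
\]
Then $\max\psi>0$. On the hyperplane $\sum_ih_i=0$, the convex function
\[
Y(h)=\max_\omega\bigl(\psi(\omega)+h^Tz(\omega)\bigr)
\]
tends to infinity. Let $h$ be its minimizer, and let $\Omega$ be the set of pairs
attaining $Y(h)$. We call them \emph{phases}. By optimality of $h$, the origin lies in
the convex hull of $z(\Omega)$. Since entropy has infinite slope at the boundary, phases
have positive coordinates, and so
\begin{equation}
\ln(x_i/p_i)=t\bigl(C(y-p)\bigr)_i+h_i+\text{const}, \tag{6.1.1}
\end{equation}
and likewise with $x$ and $y$ exchanged.

\begin{stmt}{(6.2) Lemma}
\begin{enumerate}
\item The set $\Omega$ is finite and has at least two elements.
\item The function $\Gamma(\omega,\omega')=B(x-x',y-y')$ is symmetric, and it is
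positive for distinct $\omega,\omega'\in\Omega$.
\item There are $c>0$ and an integer $a\ge2$ such that for all $\omega$,
\[
Y(h)-\psi(\omega)-h^Tz(\omega)\ge c\operatorname{dist}(\omega,\Omega)^a .
\]
\item One can compute $h$ and the phases within error $\epsilon$ in time polynomial in
$1/\epsilon$.
\end{enumerate}
\end{stmt}

\begin{proof}
If there were only one phase, it would satisfy $x=y$ by symmetry and $z=0$, so it would
be $(p,p)$. Then (6.1.1) would give $h=0$ and $\max\psi=0$, which is false.

The set $\Omega$ is compact and real-analytic. If it is infinite, then by the curve
selection lemma \cite{Lo65} it contains a non-constant analytic arc. We use Ax's theorem
\cite{Ax71}: if $u_1,\dots,u_l$, $l\ge1$, are analytic germs in one variable that are
linearly independent over $\mathbb Q$ modulo constants, then the field
$\mathbb C(u_1,\dots,u_l,e^{u_1},\dots,e^{u_l})$ has transcendence degree at least $l+1$
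over $\mathbb C$. Let $u_1,\dots,u_l$ be a maximal such family among the functions
$\ln(x_i/x_k)$ and $\ln(y_i/y_k)$ on the arc. The coordinates of $x$ and $y$ are
algebraic over $\mathbb C(e^{u_1},\dots,e^{u_l})$. By (6.1.1), each $u_j$ is an affine
function of these coordinates. So the transcendence degree is at most $l$, a
contradiction.

By (6.1.1), $t\Gamma(\omega,\omega')=\sum_i(x_i-x'_i)(\ln x_i-\ln x'_i)$ for phases.
This is positive unless $x=x'$, and $x=x'$ implies $y=y'$. This proves Part 2. Part 3 is
the \L ojasiewicz inequality \cite{Lo65} near each phase, together with compactness.

For Part 4, let $h'$ be small with zero coordinate sum. Choose a phase with
$h'^Tz(\omega)\ge0$, and add a small constant multiple of $h'$ to both of its
components. This shows that $Y(h+h')-Y(h)$ is at least a positive constant times
$\|h'\|^2$. So a search on a polynomially fine grid in fixed dimension approximates $h$.
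By Part 3, a second search, in a fixed small ball around each phase, approximates that
phase.
\end{proof}

\sub{(6.3) A hard problem on phases}
Fix a prime $r>|\Omega|$. Let $R\subset\Omega^r$ consist of the tuples maximizing
$\sum_{i<j}\Gamma(\omega_i,\omega_j)$, and let $\Gamma_0$ be the maximum. Every other
tuple has value at most $\Gamma_0-\tau$ for some $\tau>0$. The relation $R$ is non-empty
and symmetric, and it contains no constant tuple.

By the cyclic term theorem of Barto and Kozik \cite{BK12} together with \cite{BJK05},
the constraint satisfaction problem for a relation on a set of fewer than $r$ elements,
$r$ prime, is NP-complete unless the relation is preserved by an $r$-ary operation
invariant under cyclic shifts of its arguments. Applying such an operation to the $r$
cyclic shifts of a tuple in $R$ would produce a constant tuple in $R$. Hence the problem
for $R$ is NP-complete.

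Take an instance with $l$ constraints, where we may assume that $l$ is large. Below,
$o(\cdot)$ refers to $l\to\infty$.

Fix positive rational weights $\pi_\omega$, $\omega\in\Omega$, with sum $1$, such that
$z^*=\sum_\omega\pi_\omega z(\omega)$ satisfies $\|z^*\|_1\le\alpha$. Choose $N$ of
order $l^a$ such that all $\pi_\omega N$ are integers. Put a clique on the $r$ positions
of each constraint, and discard loops. This gives a multigraph on the variables, which
we pad with isolated vertices to $N$ vertices. Let $L$ be its Laplacian. For any pairs
$\omega_i=(x_i,y_i)$,
\begin{equation}
\sum_{i,j}L_{ij}B(x_i,y_j)=\sum_{\text{edges }\{i,j\}}\Gamma(\omega_i,\omega_j).
\tag{6.3.1}
\end{equation}
Put $Q=2Nr^2lt_0$ and define the $2N\times2N$ matrix
\[
W=\frac{1-t}{2N}J+\begin{pmatrix}0&tI+L/Q\\ tI+L/Q&0\end{pmatrix}.
\]
It is symmetric, its rows sum to $1$, and $QW$ has non-negative integer entries. For a
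probability vector $p'=p+z^*/2+O(N^{-3})$, consider
\[
\mathcal F=\max\Bigl\{\frac12\sum_{\beta,\beta'}W_{\beta\beta'}B(x_\beta,x_{\beta'})
-\sum_\beta D(x_\beta)\Bigr\},
\]
the maximum over probability vectors $x_1,\dots,x_{2N}$ with average $p'$.

Since the average is prescribed, the term of $W$ containing $J$ contributes a constant.
This is what allows us to use the signed matrix $L$. Writing $\omega_i=(x_i,x_{N+i})$
and using (6.3.1), we get
\[
\mathcal F=(1-t)NB(p',p')+\max\Bigl\{\sum_i\psi(\omega_i)
+\frac1Q\sum_{\text{edges }\{i,j\}}\Gamma(\omega_i,\omega_j)\Bigr\}.
\]
Let
\[
\mathcal F_0=(1-t)NB(p',p')+N\bigl(Y(h)-2h^T(p'-p)\bigr)+l\,\Gamma_0/Q.
\]

Suppose that the instance is satisfiable. Extend a solution to the isolated vertices so
that each phase $\omega$ is used $\pi_\omega N$ times. Then shift all $x_\beta$ by
$O(N^{-3})$ to make their average $p'$. This gives
\begin{equation}
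\mathcal F\ge\mathcal F_0-O(N^{-2})=\mathcal F_0-o(1/Q). \tag{6.3.2}
\end{equation}
Suppose that it is not satisfiable. Given the pairs $\omega_i$, let
$u=\max_i\operatorname{dist}(\omega_i,\Omega)$. Rounding each pair to a nearest phase
changes the sum over the edges by $O(lu)$. By Part 3 of Lemma 6.2,
\begin{equation}
\mathcal F\le\mathcal F_0-\frac\tau Q+\max_{u\ge0}\bigl(O(u/N)-cu^a\bigr)
=\mathcal F_0-\frac\tau Q+O\bigl(N^{-a/(a-1)}\bigr)
=\mathcal F_0-\frac{\tau-o(1)}Q. \tag{6.3.3}
\end{equation}

\sub{(6.4) The graph}
Fix an integer $d\ge2+2/\alpha$. Choose a prime $q\in[N^5,2N^5]$, and put
\[
b=q^d,\qquad s_{\beta\beta'}=\lfloor q/Q\rfloor\,QW_{\beta\beta'}\le q.
\]
The vertex set of $G$ consists of $2N$ blocks, each a copy of $\mathbb F_q^d$, so
$n=2Nb$. Join $u$ in block $\beta$ to $u'$ in block $\beta'$ if $u-u'$ is a non-zero
multiple of $(1,j,\dots,j^{d-1})$ for some $0\le j<s_{\beta\beta'}$. The graph is simple
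and regular of degree
\[
\Delta=\lfloor q/Q\rfloor\,Q(q-1)\in[q^2/4,\,q^2].
\]
In particular, $1/\alpha\le\Delta\le n^\alpha$. Using Part 4 of Lemma 6.2, compute
multiplicities $m$ such that $p'=m/n$ equals $p+z^*/2+O(N^{-3})$.

A non-trivial character of $\mathbb F_q^d$ is trivial on at most $d-1$ of the lines used
above. Hence the non-trivial eigenvalues of each block of the adjacency matrix are at
most $dq$ in absolute value. Consider a coloring with multiplicities $m$ and color
distribution $x_\beta$ in block $\beta$. By the expander mixing lemma, the logarithm of
its weight is
\[
m^TCp-\frac n2p^TCp+\frac b2\sum_{\beta,\beta'}W_{\beta\beta'}B(x_\beta,x_{\beta'})
+O(N^2b/q).
\]
The logarithm of the number of colorings with these distributions is
\[
-\sum_i\mu_i\ln p_i-b\sum_\beta D(x_\beta)+O(N\ln b).
\]
There are $e^{O(N\ln b)}$ choices of the distributions. Any real matrix $(bx_\beta)$
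with the required integer row and column sums can be rounded to an integer matrix with
the same sums, changing each entry by less than $1$. This changes the two expressions
above by $O(N\ln b)$. Therefore,
\[
\ln\PP_{G,m}(J+C/\Delta)=m^TCp-\frac n2p^TCp-\sum_i\mu_i\ln p_i+b\mathcal F+o(b/Q).
\]

We can compute $\mathcal F_0$ within $o(1/Q)$ in polynomial time. By (6.3.2) and
(6.3.3), the satisfiable and unsatisfiable cases are separated in $\ln\PP_{G,m}$ by a
gap of $(\tau-o(1))b/Q\ge n/N^3\ge n^{1-1/d}$. An approximation within a factor of
$\exp(n^{1-\alpha})$ tells them apart, which proves the theorem.

Finally, suppose that $p$ is uniform and the symmetries of $C$ are transitive. The
minimizer $h$ is unique by the proof of Lemma 6.2, so $h=0$. Equal weights $\pi_\omega$
then give $z^*=0$. Choosing $N$ divisible by $k$, we can take $m=np$. \qed

\end{document}
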